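\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}
\title{Stieltjes transforms and Gauss--Kronrod quadrature for non-classical weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} We factor the reciprocal of the function of the second kind into Stieltjes transforms. This shows that Gauss--Kronrod rules of every order have interlacing nodes and positive coefficients for an infinite-dimensional class of weights, and for the weights $y^{\alpha}\ln(1/y)$, $\alpha=0,\pm1/2$. We also locate the extreme nodes for the latter weights, and so settle a conjecture going back to Cali\`{o}, Gautschi and Marchetti. It is true except for one clause, which fails in all large even orders.}
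\end{center}

\bigskip

\paragraph{1. Introduction.}
A function $h\not\equiv0$ on $(0,\infty)$ is a generalized Stieltjes function of order $\sigma>0$ if
\[
h(s)=C+\int_{[0,\infty)}\frac{\mu(dr)}{(s+r)^{\sigma}},\qquad C\ge0,\quad\mu\ge0.
\]
For $\sigma=1$ it is called a Stieltjes function. Karp and Prilepkina \cite{KP} represented ${}_{q+1}F_q$ in this form. From the positivity of $\mu$ they derived inequalities, mapping properties and properties of the Pad\'{e} table. We apply the same idea to a problem in quadrature, using the following classical result \cite[Chapters~6 and~7]{SSV}.

\begin{theorem}\label{th:exp}
For a positive function $h$ on $(0,\infty)$ the following are equivalent:
\emph{(a)} $h$ is a Stieltjes function;
\emph{(b)} $h$ extends holomorphically to $\C\setminus(-\infty,0]$, with $\Im h\ge0$ in the lower half-plane;
\emph{(c)} for some $c>0$ and measurable $0\le\eta\le1$,
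\begin{equation}\label{eq:exp}
h(s)=c\exp\int_0^\infty\Big(\frac1{s+r}-\frac1{1+r}\Big)\eta(r)\,dr .
\end{equation}
In this case $\pi\eta(r)=\arg h(-r-i0)$ almost everywhere.
\end{theorem}

Taking $s=1-u$, we see that for every measurable $0\le\eta\le1$ there is a probability measure $\nu$ on $[0,1]$ with
\begin{equation}\label{eq:S}
S(u):=\exp\int_0^1\frac{u\,\eta(t)}{1-tu}\,dt=\int\frac{d\nu(t)}{1-tu}.
\end{equation}

Let $P_n$ be the monic orthogonal polynomial of a weight $w$. The Stieltjes polynomial $E_{n+1}$ is the monic polynomial of degree $n+1$ with $\int E_{n+1}P_n\,x^jw\,dx=0$ for $0\le j\le n$. The interpolatory rule on the zeros of $P_nE_{n+1}$ is the Gauss--Kronrod rule. It is exact in degree $3n+1$ and is the usual error estimator for Gauss quadrature. We say that $w$ has \emph{property $K_n$} if the zeros of $E_{n+1}$ are real and strictly interlace with those of $P_n$, and all $2n+1$ coefficients of the rule are positive. Deciding which weights have this property is the basic problem of the subject; see the surveys \cite{Gautschi,Notaris}.

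For the Gegenbauer weight $(1-x^2)^{\lambda-1/2}$, Szeg\H{o} \cite{Szego35} proved interlacing when $0<\lambda\le2$, and Monegato \cite{Monegato} proved positivity when $0\le\lambda\le1$. Peherstorfer and Petras showed that both fail for $\lambda>3$ and large $n$ \cite{PP1}, and treated Jacobi weights asymptotically \cite{PP2}. Property $K_n$ holds for every $n$ for certain rational modifications of Chebyshev weights \cite{GR}. If $w/\sqrt{1-x^2}$ is positive and analytic on $[-1,1]$, it holds for large $n$ \cite{Peh}. The results for every $n$ known to us rest on explicit formulas for $P_n$.

The standard test cases without such formulas are
\begin{equation}\label{eq:log}
w_\alpha(y)=y^{\alpha}\ln(1/y),\qquad 0<y<1,\quad \alpha\in\{-\tfrac12,0,\tfrac12\}.
\end{equation}
Cali\`{o}, Gautschi and Marchetti \cite{CGM} computed these rules in 1986. Their computations led to the following conjecture (see also \cite{Gautschi,Notaris}): $K_n$ holds for every $n$, and all nodes lie in $(0,1)$, except for one negative node when $\alpha=-1/2$ and $n$ is odd. We know of no earlier proof of any part of it, even for large $n$.

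In Section~3 we prove $K_n$ for every $n$ whenever $w/\sqrt{1-x^2}$ is built from two arbitrary Stieltjes functions, one for each endpoint. Sections~4 and~5 settle the conjecture. All of it is true, except that for $\alpha=-1/2$ the negative node also occurs for every sufficiently large even $n$. Section~6 treats Gegenbauer weights with $\lambda<0$.

\paragraph{2. The function of the second kind.}
Let $w(x)=\sqrt{1-x^2}\,h(x)$, where $h$ is positive on $(-1,1)$ and holomorphic in the plane cut along $(-\infty,-1]$ and $[1,\infty)$. Fix $n$ and put
\[
m=n+1,\quad P=P_n,\quad E=E_{n+1},\quad H=\int_{-1}^1P^2w\,dx,\quad Q(z)=\int_{-1}^1\frac{P(x)w(x)}{z-x}\,dx .
\]
The zeros of $P$ are $x_k=\cos\theta_k$ with $0<\theta_1<\dots<\theta_n<\pi$. The Gauss coefficients $\lambda_k>0$ satisfy $Q(x_k)=-\lambda_kP'(x_k)$. The next criterion is a form of Monegato's \cite{Monegato}.

\begin{lemma}\label{lm:crit}
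If $E(x_k)Q(x_k)>H$ for all $k$, then $w$ has property $K_n$. This is always so for $n=1$.
\end{lemma}
\textbf{Proof.} We have $E(x_k)P'(x_k)<0$ for all $k$, which gives interlacing. Integrating the Lagrange polynomials, we find the coefficient $H/(P(x)E'(x))>0$ at a zero $x$ of $E$, and $\lambda_k[1-H/(E(x_k)Q(x_k))]>0$ at $x_k$.

For $n=1$ we have $E=P_2-\gamma_2$, where $P_{j+1}=(x-b_j)P_j-\gamma_jP_{j-1}$. Hence $E(x_1)Q(x_1)/H=1+\gamma_2/\gamma_1$.~~$\square$

\medskip
From now on $n\ge2$. As in \cite{Szego35}, put $z=(u+1/u)/2$ and
\[
F(u)=\frac{Q(z)}{H(2u)^m},\qquad G(u)=\frac1{F(u)}=\sum_{k\ge0}g_ku^k,\qquad |u|<1 .
\]
Then $F(0)=1$. Since $P(z)Q(z)=\int P^2w/(z-x)\,dx$, the function $F$ has no zeros in the disk and is positive on $(-1,1)$. The polynomial $E$ is the polynomial part of $H/Q$. So for $u=e^{i\theta}$, $0<\theta<\pi$,
\begin{equation}\label{eq:E}
2^mE(\cos\theta)=2\Re\big(u^{-m}G(u)\big)-R(\theta),\qquad R(\theta)=g_m+2\sum_{k>m}g_k\cos(k-m)\theta,
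\end{equation}
where the series is summed in the sense of Abel. At $\theta=\theta_k$ the number $v_k=u^{-m}G(u)=2^mH/Q(x_k)$ is real, and
\begin{equation}\label{eq:goal}
\frac{E(x_k)Q(x_k)}{H}=2-\frac{R(\theta_k)}{v_k},\qquad |v_k|=|G(e^{i\theta_k})|,\qquad v_1<0 .
\end{equation}
Our task is to prove $R(\theta_k)/v_k<1$.

By the Plemelj formula, $F$ continues to the whole upper half-plane:
\begin{equation}\label{eq:cont}
H(2u)^mF(u)=Q(z)+\pi(u-1/u)P(z)h(z),\qquad |u|>1,\ \Im u>0 .
\end{equation}
In particular, for real $|u|>1$,
\begin{equation}\label{eq:cone}
F(u+i0)=c_1+c_2\,h(z+i0)\quad\text{with }c_1,c_2>0\text{ depending on }u.
\end{equation}

Suppose that $F$ has no zeros in the upper half-plane, and that the branch of $\arg F$ vanishing on $(-1,1)$ is bounded there. For $0<t<1$ put
\[
\pi\xi_+(t)=\arg F(1/t+i0),\qquad \pi\xi_-(t)=-\arg F(-1/t+i0).
\]
The Poisson formula for $\arg F$ gives
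\begin{equation}\label{eq:fact}
G(u)=G_+(u)G_-(-u),\qquad G_\pm(u)=\exp\Big(-\int_0^1\frac{u\,\xi_\pm(t)}{1-tu}\,dt\Big).
\end{equation}
Adding the indicator of $(0,\tau)$ to $\xi_\pm$ multiplies $G_\pm$ by $1-\tau u$. Suppose that, by adding at most two such indicators in all, we can turn $-\xi_+$ and $-\xi_-$ into functions $\eta_+$ and $\eta_-$ with values in $[0,1]$. Then (\ref{eq:S}) gives
\begin{equation}\label{eq:LS}
G_\pm=\Lambda_\pm S_\pm,\qquad S_\pm(u)=\int\frac{d\nu_\pm(t)}{1-tu},
\end{equation}
where $\Lambda_\pm$ is the product of the corresponding factors $1-\tau u$. We write $\Lambda(u)=\Lambda_+(u)\Lambda_-(-u)$, $a=\sin(\theta/2)$ and $b=\cos(\theta/2)$.

\begin{lemma}\label{lm:R}
Suppose \emph{(\ref{eq:LS})} holds and $u=e^{i\theta}$, $0<\theta<\pi$. Then $R=R_++R_-$, where
\begin{equation}\label{eq:R}
R_\pm=(\pm1)^m\int_{(0,1]} t^m\Lambda_\pm(1/t)\,G_\mp(-1/t)\,\frac{1-t^2}{|1\mp tu|^2}\,d\nu_\pm(t).
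\end{equation}
The ratios $\rho_\pm=|R_\pm|/|G(u)|$ satisfy, with suprema over $0<t<1$,
\begin{equation}\label{eq:master}
\rho_+\le\frac{\sup t^m(1-t)|\Lambda(1/t)|}{a\,|\Lambda(u)|},\qquad
\rho_-\le\frac{\sup t^m(1-t)|\Lambda(-1/t)|}{b\,|\Lambda(u)|}.
\end{equation}
\end{lemma}
\textbf{Proof.} Integrate the identity
\[
\frac1{(1-tu)(1+ru)}=\frac{t}{t+r}\,\frac1{1-tu}+\frac{r}{t+r}\,\frac1{1+ru}
\]
against $d\nu_+(t)\,d\nu_-(r)$ and multiply by $\Lambda(u)$. For $k\ge m>\deg\Lambda$ we get
\[
g_k=\sum_{\pm}(\pm1)^k\int_{(0,1]}t^k\Lambda_\pm(1/t)G_\mp(-1/t)\,d\nu_\pm(t).
\]
Summing the Poisson kernel gives (\ref{eq:R}).

Every $S$ of the form (\ref{eq:S}) satisfies
\begin{equation}\label{eq:lower}
|S(u)|\ge\Re S(u)\ge S(-1)\ge S(-1/t),\qquad
|S(u)|\ge\Im\big(e^{i\theta/2}S(u)\big)=a\int\frac{(1+t)\,d\nu(t)}{|1-tu|^2}.
\end{equation}
To bound $\rho_+$, apply the first inequality to $S_-(-u)$ and the second to $S_+(u)$. The bound for $\rho_-$ is symmetric.~~$\square$

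\medskip
We record two elementary facts. First, put
\[
M_n=\sup t^n(1-t^2)=\frac2{n+2}\Big(\frac n{n+2}\Big)^{n/2}.
\]
Then $\sup t^n(1-t)^2=M_n^2$. The logarithmic derivative of $(n+1)M_n$ is $\frac1{n+1}-\frac12\ln\frac{n+2}n<0$. Hence
\begin{equation}\label{eq:M}
(n+1)M_n\le3/4\quad(n\ge2),\qquad (n+1)M_n<0.77\quad(n\ge1).
\end{equation}

Second, by Markov's theorem \cite[Theorem~6.12.2]{Szego}, multiplying a weight by a non-decreasing function moves each zero of $P_n$ weakly to the right. For the weight $(1-x)^{-1/2}(1+x)^{3/2}$, the zeros $\theta_k$ are those of
\[
\cos(m+\tfrac12)\theta+\frac{2m+1}{2m-1}\cos(m-\tfrac12)\theta=\frac{4m\,b\cos m\theta+2a\sin m\theta}{2m-1}
\]
in $(0,\pi)$. Thus $\theta_1>\pi/(2m)$ for this weight. For $m\ge3$ we have
\begin{equation}\label{eq:sin}
m\sin\frac{\pi}{4m}>0.776,\qquad m\sin\frac\pi{2m}\ge\frac32 .
\end{equation}

\paragraph{3. Weights with Stieltjes factors.}

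\begin{theorem}\label{th:general}
Suppose each of $h_+$ and $h_-$ is either a Stieltjes function or the reciprocal of one. Then
\[
w(x)=\sqrt{1-x^2}\;h_+(1-x)\,h_-(1+x)
\]
has property $K_n$ for every $n\ge1$.
\end{theorem}
\textbf{Proof.} We show that $E(x_k)Q(x_k)\ge1.03H$ for $n\ge2$.

In (\ref{eq:exp}), approximate $\eta$ almost everywhere by smooth functions with values in $[0,1)$ and compact support in $(0,\infty)$. The approximating weights converge pointwise and are dominated by a multiple of $(1-x^2)^{-1/2}$. So their moments converge, and with them $x_k$, $E$, $Q(x_k)$ and $H$. We may therefore assume that both functions $\eta$ are of this kind.

Then $F$ is continuous on the closed upper half-plane, including $\infty$, and is positive at $\pm1$ and $\infty$. By (\ref{eq:cone}), its boundary values avoid $(-\infty,0]$. By the argument principle $F$ has no zeros, so (\ref{eq:fact}) holds.

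Also by (\ref{eq:cone}), $0\le\xi_\pm\le1$ if $h_\pm$ is a Stieltjes function, and $-1\le\xi_\pm\le0$ if $1/h_\pm$ is one. So (\ref{eq:LS}) holds, with $\Lambda_\pm=1-u$ in the first case and $\Lambda_\pm=1$ in the second.

Formula (\ref{eq:exp}) shows that $|sh_\pm'(s)/h_\pm(s)|\le1$. Hence $w/[(1-x)^{-1/2}(1+x)^{3/2}]$ is non-increasing. Markov's theorem and the reflection $x\mapsto-x$ give
\[
\frac\pi{2m}\le\theta_k\le\pi-\frac\pi{2m}.
\]
Up to reflection there are three cases. In each we use (\ref{eq:master})--(\ref{eq:sin}) at $\theta=\theta_k$.

\emph{Case $\Lambda=1$.} Since $t^m(1-t)\le1/(em)$,
\[
\rho_++\rho_-\le\frac1{em}\Big(\frac1a+\frac1b\Big)\le\frac1e\Big(\frac1{0.776}+\frac{\sqrt2}3\Big)<0.65 .
\]

\emph{Case $\Lambda=1-u$.} Here
\[
\rho_++\rho_-\le\frac{M_n^2}{2a^2}+\frac{M_n}{\sin\theta}\le\frac{9/16}{2\cdot0.776^2}+\frac12<0.468+0.5 .
\]

\emph{Case $\Lambda=1-u^2$.} Both $h_\pm$ are non-increasing. Comparison with $(1-x)^{-1/2}(1+x)^{1/2}$ and its reflection gives $\sin\theta\ge\sin\frac\pi{2n+1}$. We have
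\[
\rho_++\rho_-\le N\,\frac{\sqrt{1+\sin\theta}}{\sin^2\theta},\qquad N=\sup t^{n-1}(1-t)^2(1+t).
\]
For $n=2$ we have $N\le1/4$, and the bound is less than $0.92$. For $n\ge3$ we have $N\le2M_{n-1}^2\le9/(8n^2)$ and $n\sin\theta\ge3\sin(\pi/7)>1.3$, and the bound is less than $0.95$.

In all cases $\rho_++\rho_-\le0.97$. Now apply (\ref{eq:goal}) and Lemma~\ref{lm:crit}.~~$\square$

\begin{corollary}
Suppose $0<\sigma\le1$ and $|\gamma|\le1$. Suppose $A=(a_1,\dots,a_q)$ and $B=(b_1,\dots,b_q)$ are positive, arranged in increasing order, and satisfy $\sum_{i\le k}a_i\le\sum_{i\le k}b_i$ for all $k$. Then the weights
\[
\sqrt{1-x^2}\,(1+x)^{\gamma}\,\big[{}_{q+1}F_q(\sigma,A;B;x)\big]^{\pm1}
\]
have property $K_n$ for every $n$.
\end{corollary}
\textbf{Proof.} By \cite[Section~4]{KP}, the hypergeometric factor equals $\int d\nu(t)/(1-tx)$ for a probability measure $\nu$ on $[0,1]$. So it is a Stieltjes function of $1-x$.~~$\square$

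\medskip
\textbf{Remark.} Theorem~\ref{th:general} does not place the two extreme nodes inside $(-1,1)$. For the Chebyshev weight $(1-x^2)^{-1/2}$ and $n\ge2$ they are $\pm1$.

\paragraph{4. The logarithmic weights.}
Put $y=(1-x)/2$, so that $y=a^2$ when $x=\cos\theta$, and write $y_k=(1-x_k)/2$. For $w=w_\alpha(y)$ we have
\begin{equation}\label{eq:h}
h=\frac12\,y^{\alpha-1/2}\,\frac{\ln(1/y)}{1-y}\,(1-y)^{1/2},\qquad
\frac{\ln(1/y)}{1-y}=\int_0^\infty\frac{dr}{(y+r)(1+r)} .
\end{equation}
Theorem~\ref{th:general} covers $\alpha=1/2$. For the other two values, $\arg h$ exceeds $\pi$ on part or all of the cut $[1,\infty)$, and a second linear factor is needed. Put
\[
\tau=0,\quad 3-2\sqrt2,\quad 1\qquad\text{for}\qquad\alpha=\tfrac12,\quad0,\quad-\tfrac12
\]
respectively, and
\[
c_k=\frac{(1/2)_k}{k!},\qquad
\beta_k=\max_{0\le r\le1}(c_{k-1}r^{k-1}-c_kr^k)=\frac{c_{k-1}}k\Big(\frac{2k-2}{2k-1}\Big)^{k-1}\quad(k\ge2).
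\]
Both $\sqrt k\,c_{k-1}$ and the last factor decrease in $k$, so $k^{3/2}\beta_k$ decreases. We have
\begin{equation}\label{eq:beta}
\begin{gathered}
\beta_2=\tfrac16,\qquad\beta_3=0.08,\qquad\beta_4<0.0492,\\
k^{3/2}\beta_k<0.472\ \ (k\ge2),\qquad k^{3/2}\beta_k<0.394\ \ (k\ge4).
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:log}
For the weights \emph{(\ref{eq:log})}, factorization \emph{(\ref{eq:LS})} holds with $\Lambda_+=(1-u)(1-\tau u)$ and $\Lambda_-=1$. Moreover, $0<\eta_-<1/2$ and
\begin{equation}\label{eq:half}
\int t^{k-1}(1-t)\,d\nu_-(t)\le\beta_k\qquad(k\ge2).
\end{equation}
\end{lemma}
\textbf{Proof.} For $u=1/t>1$ put $s=(z-1)/2=(1-t)^2/(4t)$ and $\ell=\ln(1/s)$. By (\ref{eq:cont}), $F(u+i0)$ is a positive multiple of
\begin{equation}\label{eq:right}
X+2\pi s^{\alpha}e^{i\pi(1/2-\alpha)}(\ell+i\pi),\qquad X=Q(z)/P(z)>0 .
\end{equation}
Here $X$ is the error of the Gauss rule for $f(s)=\int_0^1w_\alpha(y)\,dy/(s+y)$, so $X<f(s)$.

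For $u=-1/t$ and $y=(1+t)^2/(4t)>1$, the value $F(u+i0)$ is a positive multiple of
\begin{equation}\label{eq:left}
Y+2\pi iy^{\alpha}\ln y,\qquad Y=\frac1{P(z)^2}\int_{-1}^1\frac{P(x)^2w(x)}{|z-x|}\,dx .
\end{equation}

The function $F$ is continuous and positive at $u=-1$. The same is true at $u=1$ when $\alpha=1/2$. For $\alpha=0$ and $\alpha=-1/2$, the function $f(s)$ differs from $\frac12\ln^2s$ and $\pi s^{-1/2}\ln(1/s)$ respectively by a function holomorphic at $0$. Also, $Q-Pf$ is a polynomial and $s=(1-u)^2/(4u)$. So, as $u\to1$ in the closed upper half-plane,
\[
F\sim c\ln^2\frac1{1-u}\quad(\alpha=0),\qquad F\sim\frac c{1-u}\ln\frac1{1-u}\quad(\alpha=-\tfrac12),\qquad c>0 .
\]

We now follow $\arg F$ along the real axis from $u=0$, passing above $u=1$. By these asymptotics and (\ref{eq:right}):
\begin{itemize}
\item for $\alpha=1/2$ we get $0<\xi_+<1$;
\item for $\alpha=-1/2$ we get $1<\xi_+<2$;
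\item for $\alpha=0$, expression (\ref{eq:right}) is $X-2\pi^2+2\pi i\ell$, and $X<1$ when $s\ge1$. The value $s=1$ corresponds to $t=\tau$. So $0<\xi_+<1$ on $(\tau,1)$ and $1<\xi_+<3/2$ on $(0,\tau)$.
\end{itemize}
In each case $\arg F\to\pi(3/2-\alpha)$ as $u\to+\infty$. On a large semicircle $F\sim c\,h(z)$ with $c>0$, so by (\ref{eq:h}) the argument passes from $\pi(3/2-\alpha)$ to $\pi/2$, up to $o(1)$. By (\ref{eq:left}) it stays in $(0,\pi/2)$ on $(-\infty,-1)$, and it returns to $0$ at $u=-1$.

The total increment is zero. So $F$ has no zeros, and its argument is bounded. This proves (\ref{eq:LS}), with
\[
\eta_+=1+\mathbf 1_{(0,\tau)}-\xi_+,\qquad \eta_-=\frac1\pi\arctan\frac{2\pi y^\alpha\ln y}{Y}.
\]

The function $\sqrt y\,Y$ decreases for $y>1$. Hence $\eta_-(t)$ decreases from $1/2$ to $0$ on $(0,1)$. Thus $S_-(u)=\exp(-\int\ln(1-ru)\,d\kappa(r))$, where $\kappa=-d\eta_-$ is a positive measure of mass $1/2$. By the Markov--Krein identity \cite{CR}, which for discrete $\kappa$ is Dirichlet's integral, such a function is a generalized Stieltjes transform of order $1/2$:
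\[
S_-(u)=\int(1-ru)^{-1/2}\,d\varrho(r),
\]
with $\varrho$ a probability measure on $[0,1]$. Therefore $\int t^kd\nu_-=c_k\int r^kd\varrho$, and (\ref{eq:half}) follows.~~$\square$

\begin{theorem}\label{th:log}
The weights $y^\alpha\ln(1/y)$, $\alpha=0,\pm1/2$, have property $K_n$ for every $n\ge1$.
\end{theorem}
\textbf{Proof.} It remains to treat $n\ge2$ and $\alpha\in\{0,-1/2\}$. Let $\theta=\theta_k$ and $y=y_k$.

\emph{Nodes with $y\ge1/2$.} The function $h$ in (\ref{eq:h}) decreases in $y$. Comparison with $\sqrt{1-x^2}$ gives $\theta\le\pi-\pi/m$, so $b\ge3/(2m)\ge1/n$. Also $2a^2\ge1$ and $|1-\tau u|\ge\sqrt{1+\tau^2}\ge(1+\tau)/\sqrt2$. By (\ref{eq:master}) and (\ref{eq:M}),
\[
\rho_+\le\sup t(1-t)^2=\frac4{27},\qquad \rho_-\le\frac{M_{n-1}}b<0.77 .
\]
The sum is less than $1$.

For the remaining nodes we need a better bound on $\rho_-$. Since $\eta_-<1/2$, (\ref{eq:lower}) gives $|G_-(-u)|\ge G_-(-1)\ge2^{-1/2}$. Also $|1+tu|^2\ge(1+t)^2(1-y)$. So (\ref{eq:R}) yields
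\begin{equation}\label{eq:cross}
\rho_-\le\frac{\sqrt2}{1-y}\int t^m\,\frac{1-t}{1+t}\,\frac{G_+(-1/t)}{|G_+(u)|}\,d\nu_-(t).
\end{equation}
We shall also use that
\begin{equation}\label{eq:incr}
\frac{\sqrt y\,\ln(1/y)}{1-y}\quad\text{increases on }(0,1).
\end{equation}
This holds because the function equals $\omega/\sinh\omega$ with $\omega=\frac12\ln(1/y)$.

\emph{Nodes with $y\le1/2$, for $\alpha=0$.} By (\ref{eq:incr}), comparison with $y^{-1/2}(1-y)^{3/2}$ gives $\theta\ge\pi/(2m)$. The expression $t^{m-2}(1-t)^2|t-\tau|/(1-\tau)$ is at most $M_n^2$ for $t\ge\tau$. For $t\le\tau$ it is at most $\tau^{m-1}/(4-4\tau)$. Both bounds are at most $9/(16m^2)$. Since $|1-\tau u|\ge1-\tau$, we get $\rho_+<0.468$ as in Theorem~\ref{th:general}.

By (\ref{eq:cross}), (\ref{eq:lower}) and (\ref{eq:half}),
\[
\rho_-\le\frac{\sqrt2\,(\beta_m+\tau\beta_{m-1})}{2ab^2(1-\tau)}.
\]
The function $2ab^2$ is log-concave in $\theta$. Checking the ends of $[\pi/(2m),\pi/2]$ gives $2ab^2\ge1.44/m$. Since $m\beta_m\le0.24$ and $m\beta_{m-1}\le1/2$, we obtain $\rho_-<0.39$. The sum is again less than $1$.

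\emph{Nodes with $y\le1/2$, for $\alpha=-1/2$.} By (\ref{eq:right}),
\begin{equation}\label{eq:xi}
\xi_+=1+\frac1\pi\arg(\ell-\varepsilon+i\pi),\qquad\varepsilon=\frac{X\sqrt s}{2\pi}>0 .
\end{equation}
We have
\[
f(s)=\frac{\pi\ell}{\sqrt s}+\int_1^\infty\frac{\ln r\,dr}{\sqrt r\,(s+r)}\le\frac{\pi\ell}{\sqrt s}+4 .
\]
The weight has mass $4$ and mean $1/9$, so by Jensen's inequality the Gauss sum for $f(s)$ is at least $4/(s+1/9)$. Hence
\begin{equation}\label{eq:eps}
\varepsilon\le\ell/2\qquad\text{for }s\le8/9 .
\end{equation}
For $s\ge8/9$ we have $X<4/s$, so $\varepsilon<0.68$. Thus $\arg(\ell-\varepsilon+i\pi)-\arg(\ell+i\pi)$ is at most $\arctan(2^{-3/2})$ in the first range and at most $0.68/\pi$ in the second. Both numbers are less than $\pi/9$. Consequently $\xi_+\le\frac{10}9+\frac1\pi\arg(\ell+i\pi)$.

Since $|1-tu|^2/(1+t)^2=(s+y)/(s+1)$, formula (\ref{eq:fact}) gives
\[
\ln\frac{G_+(-1)}{|G_+(u)|}=\frac12\int_0^\infty\Big(\frac1{s+y}-\frac1{s+1}\Big)\xi_+\,ds .
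\]
In (\ref{eq:exp}), the Stieltjes function $\ln(1/y)/(1-y)$ has $c=1$ and $\pi\eta(s)=\arg(\ell+i\pi)$. Using also $y^{7/18}\ln(1/y)\le18/(7e)$, we find
\[
\frac{G_+(-1)}{|G_+(u)|}\le y^{-5/9}\Big(\frac{\ln(1/y)}{1-y}\Big)^{1/2}\le0.973\,y^{-3/4}(1-y)^{-1/2}.
\]
Moreover $G_+(-1/t)\le G_+(-1)(1+t)^2/(4t^2)$. Now (\ref{eq:cross}) and (\ref{eq:half}) give
\begin{equation}\label{eq:rho}
\rho_-\le0.345\,(\beta_n+\beta_{n+1})\,\big[y(1-y)^2\big]^{-3/4}.
\end{equation}

To locate the nodes, recall that the orthogonal polynomial of degree $j$ for $y^p(1-y)^q$ is ${}_2F_1(-j,j+p+q+1;p+1;y)$. Summing the reciprocals of its zeros shows that each zero is at least
\begin{equation}\label{eq:ER}
\frac{p+1}{j(j+p+q+1)}.
\end{equation}

\emph{Let $k\ge2$.} The zeros of the polynomial of degree $n-1$ for $yw_{-1/2}=w_{1/2}$ separate those of $P$. By (\ref{eq:incr}) and (\ref{eq:ER}) with $(p,q)=(0,1)$, we get $y\ge1/(n^2-1)$. The inequality $(1+3/j)^{j+3/2}>e^3$ gives
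\[
\sup t^{n-1}(1-t)^3\le27e^{-3}[(n-1)(n+2)]^{-3/2}.
\]
So (\ref{eq:master}) yields $\rho_+\le27/(4e^3)<0.34$. On $[1/(n^2-1),1/2]$ we have $y(1-y)^2\ge4/(9n^2)$. Hence (\ref{eq:rho}) and (\ref{eq:beta}) give $\rho_-<0.6$, and the sum is less than $1$.

\emph{Let $k=1$.} Here $v_1<0$, and $R_+\ge0$ by (\ref{eq:R}). If $n$ is odd, then also $R_-\ge0$ and we are done. If $n$ is even, it suffices to show that $\rho_-<1$. Since $y_1\le1/9$ and $y(1-y)^2$ increases on $(0,1/3)$, we only need a lower bound for $y_1$.

For $n=2$ the orthogonal polynomial is $y^2-\frac{198}{343}y+\frac{207}{8575}$. So $y_1>0.045$, and (\ref{eq:rho}) gives $\rho_-<0.94$.

For $n\ge4$ we use that $y^{1/4}(1-y)^{-2}\ln(1/y)$ increases. With $L=\ln(1/y)$, this amounts to $(4-L)(e^L-1)\le8L$. For $L\ge2.6$ the left side is at most $e^3<8L$. For $L\le2.6$ its power series shows that it is at most $L(4+L+L^2/6)<8L$.

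So (\ref{eq:ER}) with $(p,q)=(-3/4,2)$ gives $y_1\ge1/Z$, where $Z=4n^2+9n$. We have $Z\ge100$, $Z\le6.25n^2$ and $Z\le4.05(n+1)^2$. By (\ref{eq:rho}) and (\ref{eq:beta}),
\[
\rho_-\le0.345\cdot0.394\cdot0.99^{-3/2}\,(6.25^{3/4}+4.05^{3/4})<0.95 .
\]

Thus $R(\theta_k)/v_k<1$ for every $k$, and Lemma~\ref{lm:crit} applies.~~$\square$

\paragraph{5. The extreme nodes.}

\begin{theorem}\label{th:nodes}
For $\alpha=0$ and $\alpha=1/2$, all nodes of every Gauss--Kronrod rule for $w_\alpha$ lie in $(0,1)$. For $\alpha=-1/2$ all nodes are less than $1$. In this case exactly one node is negative if $n$ is odd, and also if $n$ is even and sufficiently large.
\end{theorem}
\textbf{Proof.} For $n=1$, the moments $(j+\alpha+1)^{-2}$ give the added nodes directly. To three decimals they are $(0.074,0.758)$, $(0.013,0.702)$ and $(-0.050,0.627)$ for $\alpha=1/2$, $0$ and $-1/2$. Let $n\ge2$. By interlacing, we only need the signs of $E(\pm1)$.

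\emph{The end $y=1$.} Since $G(-1)$ is finite, so is $\int d\nu_-/(1-t)$, and we may let $\theta\to\pi$ in (\ref{eq:E}) and (\ref{eq:R}). We have $|R_+(\pi)|\le1$, $G_+(-1/t)\le t^{-2}G_+(-1)$ and $G_+(-1)\ge1$. Therefore
\[
(-2)^mE(-1)\ge G_+(-1)\int\frac{2-t(1+t)}{1-t}\,d\nu_-(t)-1\ge1 .
\]
So all nodes satisfy $y<1$.

\emph{The end $y=0$.} Letting $\theta\to0$ gives $2^mE(1)=U-(-1)^mV$, where
\begin{gather*}
U=\int_{(0,1]}t^{m-1}(t-\tau)B(t)\,d\nu_+(t),\qquad B(t)=(1+1/t)\,G_-(-1/t),\\
V=\int_{(0,1]} t^{m-2}(1-t)(t+\tau)S_+(-1/t)\,d\nu_-(t).
\end{gather*}
A possible atom of $\nu_+$ at $1$ enters $U$ through the term $2G(1)$ in (\ref{eq:E}). By Lemma~\ref{lm:log},
\begin{equation}\label{eq:BV}
\sqrt2\le B(t)\le1+1/t,\qquad 0<V\le\beta_m+\tau\beta_{m-1}.
\end{equation}

\emph{Let $\alpha\in\{0,1/2\}$.} We have $\ln S_+(u)=\sum_{k\ge1}A_ku^k/k$ with $A_k=k\int_0^1t^{k-1}\eta_+\,dt$. We claim that $A_k\ge1/5$ for all $k$.

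For $\alpha=1/2$, (\ref{eq:right}) gives $\eta_+\ge1/2$ when $s\le1$, that is, when $t\ge3-2\sqrt2$. This suffices.

For $\alpha=0$ we have $\eta_+\ge1/2$ on $(0,\tau)$ and $\eta_+\ge\frac1\pi\arctan(\ell/\pi)$ on $(\tau,1)$. The last bound exceeds $1/6$, $1/4$ and $1/3$ for $t\ge0.46$, $0.67$ and $0.88$ respectively. Hence
\[
A_k\ge\tfrac12\,0.17^k+\tfrac16(1-0.46^k)+\tfrac1{12}(2-0.67^k-0.88^k)>\tfrac15 .
\]
To see the last inequality, check $k=1,2$ directly; for $k\ge3$ the last two terms suffice.

It follows that $(1-u)^{1/5}S_+(u)$ has non-negative Taylor coefficients. So $\mu_k:=\int t^kd\nu_+\ge(1/5)_k/k!$. Split $U$ at $t=\tau$, and use (\ref{eq:BV}) and H\"older's inequality $\mu_{m-1}\le\mu_m^{1-1/m}$. This gives
\[
U\ge\sqrt2\,\mu_m\big(1-\tau\mu_m^{-1/m}\big)-\tfrac14(1+\tau)\tau^{m-1}.
\]
For $m=3$ we have $\mu_3\ge0.088$, so $U>0$ and $2^mE(1)=U+V>0$. For $m\ge4$ we have $m\mu_m\ge0.2816$ and $\mu_m^{1/m}\ge\mu_4^{1/4}>0.515$. Therefore
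\[
mU>0.259,\qquad mV\le4\beta_4+4\tau\beta_3<0.252 .
\]
So $E(1)>0$, and all nodes satisfy $y>0$.

\emph{Let $\alpha=-1/2$.} Put $d_k=\int t^{k-1}(1-t)\,d\nu_+$. Then $U\le-\sqrt2\,d_m\le0$. For odd $n$ this already gives $E(1)<0$. For even $n$, since $V=O(m^{-3/2})$, it suffices to show that $d_m\ge c\,m^{-11/8}$ for large $m$. Below, $c$ denotes positive constants independent of $n$.

The numbers $d_k$ are non-increasing, their sum is at most $1$, and
\[
\Phi(r):=1-\sum_{k\ge1}d_kr^k=(1-r)S_+(r)=\exp\Big(-\int_0^1\frac{r\,(\xi_+(t)-1)}{1-tr}\,dt\Big).
\]
By (\ref{eq:xi}) and (\ref{eq:eps}), for $s\le8/9$,
\[
\arg(\ell+i\pi)\le\pi(\xi_+-1)\le\arg(\ell/2+i\pi).
\]
The upper bound tends to $0$ as $t\to1$, so $\Phi(r)\ge c(1-r)^{1/20}$. Using the lower bound on $[2r-1,r]$, we get for $r$ near $1$
\[
\sum_{k\ge1}kd_kr^{k-1}=\Phi(r)\int_0^1\frac{\xi_+(t)-1}{(1-tr)^2}\,dt\ge\frac{c\,\Phi(r)}{(1-r)|\ln(1-r)|}\ge c(1-r)^{-9/10}.
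\]
The left side is at most $m+d_m(1-r)^{-2}$. Taking $r=1-m^{-5/4}$ gives $c\,m^{9/8}\le m+d_mm^{5/2}$, as required.~~$\square$

\medskip
\textbf{Remark.} The parity pattern in the conjecture comes from the term $(-1)^mV$, which is the contribution of the far endpoint. The term $U$ eventually dominates it. We have not determined the first even $n$ with a negative node.

\paragraph{6. Gegenbauer weights with negative parameter.}
Szeg\H{o} \cite{Szego35} left the range $-1/2<\lambda<0$ undecided. It was explored numerically in \cite{GN} and asymptotically in \cite{CP}. Here Euler's integral supplies the Stieltjes representation directly.

\begin{theorem}
For $-1/2<\lambda<0$ the weight $(1-x^2)^{\lambda-1/2}$ has property $K_n$ for every $n\ge1$.
\end{theorem}
\textbf{Proof.} Let $n\ge2$ and $\zeta=u^2$. By \cite{Szego35} and Euler's transformation and integral,
\[
F={}_2F_1(1-\lambda,m;m+\lambda;\zeta)=(1-\zeta)^{2\lambda-1}\int(1-t\zeta)^{-\lambda}\,d\varrho(t),
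\]
where $\varrho$ is the beta distribution with parameters $n+2\lambda$ and $1-\lambda$. For $\Im\zeta>0$ put $\phi=-\arg(1-\zeta)\in(0,\pi)$. The argument of the integral lies in $(\lambda\phi,0)$. So the argument of $S=G/(1-\zeta)^2$ lies between $(1+2\lambda)\phi$ and $(1+\lambda)\phi$, hence in $(0,\pi)$. By Theorem~\ref{th:exp}, $S=\int d\nu(t)/(1-t\zeta)$, and therefore $g_{2k}=\int t^{k-2}(1-t)^2d\nu$ for $k\ge2$.

With $j=\lceil m/2\rceil\ge2$ we obtain
\[
R=\int t^{j-2}\,\frac{(1-t)^3\,p(t)}{|1-t\zeta|^2}\,d\nu(t),
\]
where $p=1+t$ for even $m$ and $p=2\cos\theta$ for odd $m$. By symmetry we may assume $\theta\le\pi/2$. Then $R\ge0$, which settles $k=1$.

We have $|G|\ge4\sin^2\theta\,\Re S\ge4\sin^2\theta\int(1-t)|1-t\zeta|^{-2}d\nu$. Hence
\[
\frac R{|G|}\le\frac{\sup t^{j-2}(1-t)^2}{2\sin^2\theta}\le\frac2{j^2\sin^2\theta}.
\]
If $k\ge2$ and $\theta_k\le\pi/2$, then $n\ge3$. The function $\psi=\sin^\lambda\theta\,P(\cos\theta)$ satisfies
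\[
\psi''+\big[(n+\lambda)^2+\lambda(1-\lambda)/\sin^2\theta\big]\psi=0 .
\]
By Sturm comparison, $\theta_k-\theta_1>\pi/n$. So $j\sin\theta_k>\frac{n+1}2\sin\frac\pi n>\sqrt2$, and $R<|G|$ at $\theta_k$. Now apply (\ref{eq:goal}) and Lemma~\ref{lm:crit}.~~$\square$

\begin{thebibliography}{99}
\bibitem{CGM} F.\,Cali\`{o}, W.\,Gautschi and E.\,Marchetti, On computing Gauss--Kronrod quadrature formulae, Math. Comp. 47 (1986), 639--650.
\bibitem{CP} B.\,de la Calle Ysern and F.\,Peherstorfer, Ultraspherical Stieltjes polynomials and Gauss--Kronrod quadrature behave nicely for $\lambda<0$, SIAM J. Numer. Anal. 45 (2007), 770--786.
\bibitem{CR} D.M.\,Cifarelli and E.\,Regazzini, Distribution functions of means of a Dirichlet process, Ann. Statist. 18 (1990), 429--442.
\bibitem{Gautschi} W.\,Gautschi, Gauss--Kronrod quadrature---a survey, in: Numerical Methods and Approximation Theory III, Univ. Ni\v{s}, 1988, 39--66.
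\bibitem{GN} W.\,Gautschi and S.E.\,Notaris, An algebraic study of Gauss--Kronrod quadrature formulae for Jacobi weight functions, Math. Comp. 51 (1988), 231--248.
\bibitem{GR} W.\,Gautschi and T.J.\,Rivlin, A family of Gauss--Kronrod quadrature formulae, Math. Comp. 51 (1988), 749--754.
\bibitem{KP} D.\,Karp and E.\,Prilepkina, Hypergeometric functions as generalized Stieltjes transforms, J. Math. Anal. Appl. 393 (2012), 348--359.
\bibitem{Monegato} G.\,Monegato, Positivity of the weights of extended Gauss--Legendre quadrature rules, Math. Comp. 32 (1978), 243--245.
\bibitem{Notaris} S.E.\,Notaris, Gauss--Kronrod quadrature formulae---a survey of fifty years of research, Electron. Trans. Numer. Anal. 45 (2016), 371--404.
\bibitem{Peh} F.\,Peherstorfer, On Stieltjes polynomials and Gauss--Kronrod quadrature, Math. Comp. 55 (1990), 649--664.
\bibitem{PP1} F.\,Peherstorfer and K.\,Petras, Ultraspherical Gauss--Kronrod quadrature is not possible for $\lambda>3$, SIAM J. Numer. Anal. 37 (2000), 927--948.
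\bibitem{PP2} F.\,Peherstorfer and K.\,Petras, Stieltjes polynomials and Gauss--Kronrod quadrature for Jacobi weight functions, Numer. Math. 95 (2003), 689--706.
\bibitem{SSV} R.L.\,Schilling, R.\,Song and Z.\,Vondra\v{c}ek, Bernstein Functions: Theory and Applications, 2nd ed., De Gruyter, 2012.
\bibitem{Szego35} G.\,Szeg\H{o}, \"Uber gewisse orthogonale Polynome, die zu einer oszillierenden Belegungsfunktion geh\"oren, Math. Ann. 110 (1935), 501--513.
\bibitem{Szego} G.\,Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., 1975.
\end{thebibliography}

\end{document}
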